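\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}
\title{Monotone Lagrangians of large Maslov number in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed monotone Lagrangian in $T^*S^n$, $n\geq3$, whose minimal Maslov number exceeds $n$ has minimal Maslov number $2n-2$ and is homeomorphic to Polterovich's non-displaceable Lagrangian $S^1\times S^{n-1}$. Polterovich's construction also gives the largest Maslov number over every simply connected compact rank one symmetric space, and the Maslov numbers of relatively spin monotone Lagrangians are bounded over every rationally elliptic manifold. The proofs use the action of the based loop space on Floer homology.
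\end{abstract}
\maketitle

A construction of Polterovich produces a closed Lagrangian in the cotangent bundle of every simply connected compact rank one symmetric space $M$. Let $n\geq3$ be the dimension of $M$ and $d$ the degree of the generator of its cohomology ring. Thus $d=n,2,4,8$ for the sphere, the complex and quaternionic projective spaces and the Cayley plane. Scale the metric so that the geodesic flow $\varphi_s$ on unit covectors has period one, and let $\Sigma$ be the unit sphere in one cotangent fiber. Then
\[
L_M:=\{\varphi_s(v)\mid s\in\R/\Z,\ v\in\Sigma\}\cong S^1\times S^{n-1}
\]
is an embedded Lagrangian. Its fundamental group is generated by the loop $s\mapsto\varphi_s(v)$. This loop has positive action, and its Maslov index is the number $(d-1)+(n-1)$ of conjugate points met during one period. Albers and Frauenfelder \cite{AF} computed the Floer homology of $L_{S^n}$, starting with the torus $L_{S^2}$, and concluded that it is not displaceable.

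All our Lagrangians are closed, connected and embedded. We call $L\subset T^*M$ \emph{monotone} if the Maslov index $\mu$ is non-zero on $\pi_2(T^*M,L)$ and the symplectic area equals $\tau\mu$ for some $\tau>0$. The \emph{minimal Maslov number} $N$ is the positive generator of the image of $\mu$. For instance, $L_M$ is monotone with $N=n+d-2$. We call $L$ \emph{relatively spin} if it is orientable and $w_2(L)$ is the pull-back of $w_2(M)$.

Exact Lagrangians in $T^*M$ have vanishing Maslov class and are homotopy equivalent to $M$, see \cite{FSS,Na,Ab12b,Kr}. Monotone Lagrangians are more plentiful: every $N$ with $2\leq N\leq n$ occurs already in a Darboux ball \cite{Po}, and no larger one does \cite{Oh}. Gadbled \cite{Ga} asked about examples which are not local, and restricted their fundamental groups when $M$ fibers over a circle. Abouzaid and Diogo \cite{AD} proved that the zero-section and the rescalings of $L_{S^n}$, with bounding cochains and local systems, split-generate the monotone Fukaya category of $T^*S^n$. Split-generation by itself fixes neither the topology nor the Maslov class of a Lagrangian, which leaves two questions.

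\begin{enumerate}
\item Which minimal Maslov numbers $N>n$ occur in $T^*M$?
\item Does $T^*S^n$ contain anything in this range besides Polterovich's example?
\end{enumerate}

\begin{Thm}
Let $M$ be a closed simply connected manifold of dimension $n\geq3$ and $L\subset T^*M$ a monotone Lagrangian with minimal Maslov number $N$.
\begin{enumerate}
\item[(a)] Suppose that $M$ is a homotopy sphere and $N\geq n$. Then, with $\Z/2$-coefficients, either
\[
N=n\ \text{ and }\ \HF^*(L,L)=0,\qquad\text{or}\qquad N=2n-2\ \text{ and }\ \HF^*(L,L)\cong H^*(L).
\]
If $N$ is even, and in particular if $N>n$, then $L$ is homeomorphic to $S^1\times S^{n-1}$. Two monotone Lagrangians with $N>n$ and the same constant $\tau$ cannot be displaced from each other.
\item[(b)] If the ring $H^*(M;\Z/2)$ is generated by one element of degree $d$, then $N\leq n+d-2$.
\item[(c)] Suppose that $L$ is relatively spin and that $M$ is rationally elliptic, i.e.\ there is a largest $t$ with $\pi_t(M)\otimes\Q\neq0$. Then $N<n+t\lfloor n/2\rfloor$. If $M$ is a homogeneous space or a biquotient of a compact Lie group, then $N<n+t$.
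\end{enumerate}
\end{Thm}

\begin{Rmk}
\begin{enumerate}
\item By (a), the values $N\geq2$ occurring in $T^*S^n$ are exactly $2,\dots,n$ and $2n-2$. The bound in (b) is attained by $L_M$. In (c) one always has $t\leq2n-1$, see \cite[\S32]{FHT}, so the two bounds give $N<n(n+1)$ and $N<3n$.

\item For $n\geq5$ the threshold in (a) cannot be lowered. Apply the geodesic flow to the unit conormal bundle of a great sphere $S^a\subset S^n$, where $2\leq a\leq n-3$. The result is the Lagrangian $(S^1\times S^a\times S^{n-1-a})/\pm1$ of Oakley and Usher \cite{OU}, which has $N=n-1$. It meets a generic fiber in two points whose degrees differ by $a\not\equiv\pm1$, so its Floer homology is non-zero.

\item Let $K$ be a monotone Lagrangian of minimal Maslov number $2m$ in the complex quadric of dimension $m\geq2$. The circle bundle $L$ over $K$ inside the unit cotangent bundle of $S^{m+1}$ is monotone with $N=2m$, and its fiber has Maslov index $2m$. By (a) the fiber generates $\pi_1(L)=\Z$, and the homotopy sequence shows that $K$ is a homotopy sphere. This is the topological form of a conjecture of Biran and Cornea. It was recently proved by Piccirilli \cite{Pi}, who assumes for odd $m\geq5$ that $K$ is spin. That assumption is therefore unnecessary.

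\item We take from \cite{AD} the description of a monotone Lagrangian as a module over the homology of the based loop space. Periodicity of Floer homology as a constraint goes back to Seidel \cite{Se}, and its use on covering spaces to Damian \cite{Da}; see also \cite{KS}, and \cite{Pi}, where local systems defined by the Maslov class appear as well. Once the Floer homology is known to vanish, the topology in the case $N=n$ is essentially due to Damian.
\end{enumerate}
\end{Rmk}

\begin{proof}
In all three parts we may assume $N\geq n$. Since $T^*M$ is exact, simply connected and has $c_1=0$, the area and the Maslov index of a disk depend only on its boundary. The Maslov class is therefore $N\theta$ for a primitive class $\theta\in H^1(L;\Z)$, and $L$ is orientable if and only if $N$ is even.

We fix a field $k$. If its characteristic is not $2$, we assume that $L$ is relatively spin. Floer cohomology is graded by $\Z/N$. For a local system $V$ of $k$-vector spaces on $L$, of arbitrary rank, we abbreviate
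\[
\HF^*(V):=\HF^*\big(L,(L,V)\big),\qquad \HF^*:=\HF^*(k).
\]
We need two facts from Floer theory.

The first is Oh's spectral sequence \cite{Oh}; see \cite{BC} for its multiplicative structure and \cite{Da,KS} for local coefficients. Since $2N-1>n$, it has only one differential. Thus $\HF^*(V)$ is the cohomology of $H^*(L;V)$ with respect to a differential lowering the degree by $N-1$, with degrees read modulo $N$. This differential vanishes if $N\geq n+2$. Its only possible components are $H^n\to H^0$ if $N=n+1$, and $H^{n-1}\to H^0$, $H^n\to H^1$ if $N=n$. For $N>n$ the class $\theta$ survives, so the unit is non-zero, and the product $\HF^1\otimes\HF^1\to\HF^2$ is the cup product. Hence for $N>n$
\begin{equation}\label{gap}
\HF^0=k,\qquad \HF^j=0\ \text{ for } n<j<N,\qquad 0\neq\theta\in\HF^1,\qquad \theta^2=0.
\end{equation}

For the second fact let $F$ be a cotangent fiber and $\A$ its wrapped Floer algebra, with signs twisted by $w_2(M)$. Abouzaid \cite{Ab11,Ab12a} proves over $\Z$ that $\A$ is quasi-isomorphic to $C_{-*}(\Omega M)$ and that the open-closed map from the Hochschild homology of $\A$ hits the unit of symplectic cohomology. His generation criterion \cite{Ab10}, in the monotone version of Ritter and Smith \cite[Theorem 1.1]{RS}, then says that $L$ is a direct summand of a twisted complex of copies of $F$. This is how the criterion is applied in \cite{AD}. It follows that the Yoneda map
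\begin{equation}\label{yoneda}
\HF^*(V)\longrightarrow\Ext^*_{\A}\big(\CF^*(F,L),\,\CF^*(F,(L,V))\big)
\end{equation}
is an isomorphism, and an isomorphism of rings for $V=k$. Indeed, this holds with $F$ in place of $L$ in the first argument by Yoneda's lemma, and the property passes to cones and summands. In the second argument $L$ may be replaced by any monotone $L'$ with the same $N$ and $\tau$.

The papers \cite{RS,AD} use a Novikov field of characteristic zero, $\Z/2$-gradings and orientable Lagrangians. The same moduli spaces give the version just stated, for the following reasons.
\begin{itemize}
\item The fiber is exact and $\Z$-graded, so the energy of a curve with given asymptotics is determined by its index. All counts are thus finite and no Novikov parameter is needed. By the index formula all maps are homogeneous modulo $N$.
\item There are no sphere bubbles, and a disk bubble lowers the index by at least $N\geq3$. So no bubbling occurs in moduli spaces of dimension at most one, whether or not $L$ is orientable.
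\item The maps in the criterion count isolated regular solutions, and the $A_\infty$ and Cardy relations between them count ends of one-dimensional moduli spaces. They therefore hold over $\Z$ if $L$ is relatively spin, and over $\Z/2$ for every $L$.
\item The criterion is applied only to $L$ with trivial coefficients. The system $V$ enters through the module $\CF^*(\,\cdot\,,(L,V))$, in which each curve is weighted by parallel transport along one boundary arc. Its rank plays no role.
\end{itemize}
We put $E_V:=\HF^*(F,(L,V))$ and $E:=E_k$. The space $E$ is finite dimensional.

\medskip
\noindent\emph{Part (a): the Maslov number.} Here $H^*(\A)=k[u]$ with $|u|=1-n$. This algebra is free, hence $\A$ is formal, and $k[u]$ has a bimodule resolution of length one. So \eqref{yoneda} gives an exact sequence
\begin{equation}\label{wang}
\cdots\to\HF^j(V)\to\Hom^j_k(E,E_V)\stackrel{\delta}{\longrightarrow}\Hom^{j+1-n}_k(E,E_V)\to\HF^{j+1}(V)\to\cdots
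\end{equation}
where $\delta\phi=u\phi-(-1)^{j(n-1)}\phi u$.

For $r\geq2$ let $L_r\to L$ be the connected cyclic covering defined by $\theta$ modulo $r$. Let $W_r$ be the local system spanned by its sheets, so that $H^*(L;W_r)=H^*(L_r;k)$. The complex $\CF^*(F,(L,W_r))$ is generated by the generators of $\CF^*(F,L)$ together with a lift of their endpoint to $L_r$. The Maslov class of $L_r$ is divisible by $rN$, so this complex is a $\Z/rN$-graded $\A$-module. A generator of degree $j\in\Z/N$ has exactly one lift in each degree $i\in\Z/rN$ above $j$, and both modules count the same curves. Therefore
\begin{equation}\label{unroll}
E_{W_r}=\bigoplus_{i\in\Z/rN}E^{\,i\bmod N},
\end{equation}
where $u$ maps the summand $i$ to the summand $i+1-n$ as it does in $E$.

We claim that for $r\geq2$
\begin{equation}\tag{$\star$}
E\neq0\quad\Longrightarrow\quad E_{W_r}\not\cong E^{\oplus r}\ \text{ as $\Z/N$-graded $k[u]$-modules.}
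\end{equation}
Set $e=1$ if $N>n$ and $e=2$ if $N=n$. Since $L_r$ is connected, Oh's spectral sequence gives $\dim\HF^0(W_r)\leq e$. On the other hand, $\dim\HF^0\geq e$ by \eqref{wang}. Indeed, the identity of $E$ lies in $\ker\delta$, and for $N=n$ the map $\delta:\End^{-1}(E)\to\End^{0}(E)$ is not onto, because the supertrace vanishes on its image. An isomorphism $E_{W_r}\cong E^{\oplus r}$ would give $\dim\HF^0(W_r)\geq re$ by \eqref{wang}. This proves $(\star)$.

Assume now that $E\neq0$. Let $g=\gcd(N,n-1)$ and $r=(n-1)/g$. The element $n-1$ has order $N/g$ both in $\Z/N$ and in $\Z/rN$. Hence above each coset of the subgroup it generates in $\Z/N$ there lie $r$ cosets in $\Z/rN$, each of which projects bijectively. By \eqref{unroll} this means $E_{W_r}\cong E^{\oplus r}$. So $(\star)$ forces $r=1$, that is,
\[
N=\ell(n-1)\qquad\text{for some }\ell\geq2 .
\]
In particular $N>n$. By \eqref{gap} and \eqref{wang}, the only endomorphisms of $E$ of degree zero commuting with $u$ are the scalars. Thus $u^\ell=\lambda\in k$.

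If $\lambda=0$, then $E$ has a homogeneous Jordan basis for $u$. Each Jordan chain lifts to two chains in \eqref{unroll} for $r=2$, which contradicts $(\star)$. So $u$ is invertible. Then $E$ is a direct sum of shifted copies of $k[u]/(u^\ell-\lambda)$, and by the statement on endomorphisms there is only one copy.

The map $\psi(y)=(-1)^{(n-1)|y|}uy$ is an automorphism of $E$ of degree $1-n$ with $\delta\psi=0$. Composition with $\psi$ commutes with $\delta$, so \eqref{wang} yields
\begin{equation}\label{period}
\HF^j(V)\cong\HF^{j+1-n}(V)\qquad\text{for all $j$ and all $V$.}
\end{equation}
In particular $\HF^{N+1-n}\neq0$. By \eqref{gap} we get $N+1-n\leq n$, and since $n\geq3$ this means $\ell=2$.

Conversely, $N>n$ implies $E\neq0$ by \eqref{gap} and \eqref{wang}. So there are two possibilities. Either $N=n$, $E=0$ and all groups $\HF^*(V)$ vanish, or $N=2n-2$ and \eqref{period} holds. In the second case $\HF^0\neq0$, so the differential in Oh's spectral sequence vanishes and $\HF^*\cong H^*(L;k)$.

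For $k=\Z/2$ we have $\lambda=1$, so up to a shift the module $E$ is the same for all Lagrangians with $N=2n-2$. If $L$ and $L'$ are two of these with the same $\tau$, then \eqref{wang} for the pair $L,L'$ gives $\HF^*(L,L')\neq0$. Hence they cannot be displaced from each other.

\medskip
\noindent\emph{Part (a): the topology.} In both cases we have, for every $V$,
\begin{equation}\label{top}
H^j(L;V)=0\ \text{ for }2\leq j\leq n-2,\qquad H^1(L;V)\cong H^n(L;V)\ \text{ if }H^0(L;V)=0.
\end{equation}
For $N=n$ this follows from the acyclicity of Oh's differential. For $N=2n-2$ that differential vanishes if $n\geq4$ or $H^0(L;V)=0$. Then \eqref{period} applies, and $2\leq j\leq n-2$ gives $n<j+n-1<N$.

Suppose that $N$ is even, so $L$ is orientable. If $n\geq4$, then \eqref{top} for $V=k=\Z/2$ shows $H^2(L;\Z/2)=0$, so $L$ is spin. For $n=3$ this is automatic. Hence \eqref{top} holds over every field.

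Let $\pi=\pi_1(L)$, an infinite group, and let $\widetilde L$ be the universal covering. For $V=k[\pi]$ we have
\[
H^j(L;V)=H^j_c(\widetilde L;k)\cong H_{n-j}(\widetilde L;k).
\]
This vanishes for $j=0$ and equals $k$ for $j=n$. By \eqref{top} we get $H^1_c(\widetilde L;k)=k$. So $\pi$ has two ends and is virtually cyclic, and the surjection $\theta:\pi\to\Z$ has finite kernel.

If $n=3$, the prime decomposition and Perelman's theorem leave $S^1\times S^2$ and $\R P^3\#\R P^3$. The latter is excluded by $\theta\neq0$.

Let $n\geq4$. The group $H^2(\pi;V)$ injects into $H^2(L;V)=0$ for every $V$. If $\pi$ had a subgroup $\Z/p$, the module coinduced from $k=\Z/p$ would give $H^2(\pi;V)=H^2(\Z/p;k)\neq0$. Thus $\pi=\Z$.

For $2\leq i\leq n-2$ the group $H_i(\widetilde L;k)$ vanishes over every field. Hence $H_i(\widetilde L;\Z)$ is torsion and divisible. Being finitely generated over $\Z[\pi]$, it has bounded exponent, so it is zero. Moreover $H_{n-1}(\widetilde L;\Z)\cong H^1(\pi;\Z[\pi])=\Z$. Therefore $\widetilde L\simeq S^{n-1}$, and $L$ has the homotopy type of the mapping torus of a self-equivalence of $S^{n-1}$. This has degree one because $L$ is orientable, so $L\simeq S^1\times S^{n-1}$.

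A closed manifold of this homotopy type is homeomorphic to $S^1\times S^{n-1}$. For $n=4$ this is \cite[Theorem 10.7A]{FQ}. For $n\geq5$ it is the classical fact, read off from the surgery sequence and Shaneson's splitting, that the topological structure set of $S^1\times S^{n-1}$ is a point; see \cite{KL}. This proves (a).

\medskip
\noindent\emph{A model for $\HF^*$.} Let $(R,\partial)$ be a differential graded algebra of finite type, weakly equivalent to $C^*(M;k)$, with $R^0=k$ and $R^1=0$. By Adams' theorem \cite{Ad}, $\A$ is quasi-isomorphic to the cobar construction on the dual coalgebra of $R$. This is a tensor algebra on generators of negative degree, so the module structure of $\CF^*(F,L)$ transfers to a strict one on $E$.

Complete $R$ with respect to the degree. The module structure is then an element
\[
\alpha\in R^{>0}\otimes\End(E)\quad\text{of degree $1$ modulo $N$, with}\quad\partial\alpha+\alpha^2=0,
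\]
and the standard bimodule resolution of a tensor algebra turns \eqref{yoneda} into a ring isomorphism
\begin{equation}\label{model}
\HF^*\cong H^*\big(R\otimes\End(E),\ \partial+[\alpha,\cdot\,]\big).
\end{equation}
In (b) and (c) we show that for large $N$ this is incompatible with \eqref{gap}.

\medskip
\noindent\emph{Part (b).} Let $k=\Z/2$ and $H^*(M;k)=k[x]/(x^{m+1})$, where $|x|=d\geq2$ and $n=md$. The periodic bimodule resolution of this algebra has one generator in each homological degree $p$. Its internal degree is $i(n+d)$ for $p=2i$ and $i(n+d)+d$ for $p=2i+1$, which exceeds $n+p-2$ when $p\geq3$. So the Hochschild groups $HH^{p,2-p}$ vanish for $p\geq3$, and $C^*(M;k)$ is formal by \cite{Ka}. We take $R=k[x]/(x^{m+1})$ with $\partial=0$. Then $C=(R\otimes E,\alpha)$ is a complex of free $R$-modules and $\HF^*=H^*(\End_R\,C)$.

Suppose that $N\geq n+d-1$, so \eqref{gap} holds. Following Eisenbud \cite{Ei}, lift $\alpha$ to an endomorphism $\beta$ of degree one of $P=k[x]\otimes E$ and write $\beta^2=x^{m+1}c$. The operator $c$ commutes with $\beta$ and defines a class $c\in\HF^{2-n-d}$. Let $v$ be a symbol of degree $n+d-1$, and give $K=P\oplus vP$ the differential
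\[
y+vy'\ \longmapsto\ \beta y+x^{m+1}y'+v(cy+\beta y').
\]
The map $K\to C$, $y+vy'\mapsto y\bmod x^{m+1}$, is onto with acyclic kernel. Put
\[
T^*:=H^*\big(\Hom_{k[x]}(K,C)\big).
\]
A map from $K$ to $C$ is a pair of endomorphisms of $C$, and this gives the exact sequence
\begin{equation}\label{eis}
\HF^{j+n+d-2}\stackrel{c}{\longrightarrow}\HF^j\longrightarrow T^j\longrightarrow\HF^{j+n+d-1}\stackrel{c}{\longrightarrow}\HF^{j+1}.
\end{equation}

Let $Y=H^*(C)=H^*(K)$. Since $k[x]$ is hereditary and $K$ is free, we have
\[
T^j\cong\Hom_{k[x]}(Y,Y)^j\oplus\Ext^1_{k[x]}(Y,Y)^{j-1}.
\]
The module $Y$ is a direct sum of shifted modules $k[x]/(x^a)$ with $1\leq a\leq m+1$. If $\sigma$ is the number of summands, then $\sigma\leq\dim T^0$. We distinguish two cases.

Assume first that $N\geq n+d$ or that the class $c$ is non-zero. If $N\geq n+d$, then $\HF^{n+d-1}=0$. If $N=n+d-1$, then $c$ is injective on $\HF^{n+d-1}=\HF^0$. Either way \eqref{eis} gives $\dim T^0\leq1$, so $Y$ is zero or cyclic.

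If $Y$ is a shift of $R$, then the self-injectivity of $R$ lets us extend the projection from the cycles of $C$ onto $Y$ to all of $C$. So $Y$ splits off from the complex $C$. Since $\HF^0=k$, the complement is contractible and $\HF^*=R$. Then $\HF^1=0$, contrary to \eqref{gap}.

Hence $Y$ is a shift of $k[x]/(x^a)$ with $0\leq a\leq m$. Then $T^*$ lives in the degrees $bd$ with $0\leq b<a$ and $1-bd$ with $1\leq b\leq a$. As $ad\leq n<N$ and $d\geq2$, none of these equals $1$ modulo $N$. So $T^1=0$, and by \eqref{eis}
\[
c:\HF^{n+d-1}\to\HF^1\ \text{ is onto},\qquad c:\HF^{n+d}\to\HF^2\ \text{ is injective}.
\]
For $N\geq n+d$ the first statement gives $\HF^1=0$. For $N=n+d-1$ it gives $\theta=c$, and then the second gives $\theta^2\neq0$. Both contradict \eqref{gap}.

In the remaining case $N=n+d-1$ and the class $c$ vanishes. Since $\alpha\equiv0$ modulo $x$, the null-homotopic operator $c$ vanishes modulo $x$ as well. So $K/xK$ has zero differential, and
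\[
2\dim E=\dim\mathrm{Tor}^{k[x]}_*(Y,k)=2\sigma\leq2\dim T^0\leq4 .
\]
If $\alpha=0$, then $\HF^0=k$ forces $\dim E=1$, and $\HF^1=0$.

Let $\alpha\neq0$. In a homogeneous basis of $E$, each entry of a degree one endomorphism of $C$ is zero or a power $x^b$, $0\leq b\leq m$, determined by its position. Diagonal entries vanish because $bd\not\equiv1$. So $E$ has a basis $e_1,e_2$ with $\alpha e_1=x^be_2$ and $b\geq1$. An entry $e_2\mapsto x^{b'}e_1$ of degree one requires $(b+b')d\equiv2$ modulo $N$. Since $0<(b+b')d<2N$ and $d$ does not divide $N+2=(m+1)d+1$, this happens only for $d=2$, $b=1$, $b'=0$. Thus $\alpha e_2=0$, and the map $e_2\mapsto e_1$ is not a cocycle. Every cocycle of degree one is therefore a multiple of $\alpha$, which is the coboundary of the projection onto $Re_1$. Again $\HF^1=0$. This contradiction proves (b).

\medskip
\noindent\emph{Part (c).} Let $k=\Q$ and let $R$ be the completed minimal Sullivan model of $M$. It has finitely many generators $v_i$, of degrees between $2$ and $t$, ordered so that $\partial v_i$ involves only earlier generators. We may change $\alpha$ by a gauge transformation, that is, conjugate $\partial+\alpha$ by an element of degree zero in $1+R^{>0}\otimes\End(E)$.

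If $N$ violates the asserted bound, then \eqref{gap} holds, and it suffices to gauge $\alpha$ to zero. Indeed, \eqref{model} then reads $\HF^*=H^*(M)\otimes\End(E)$. From $\HF^0=k$ we get $\dim E=1$, and so $\HF^1=0$, a contradiction.

We use the Atiyah class of $\alpha$ and its higher order analogues. Let $I$ be the kernel of the multiplication map from the completed tensor product $R\otimes R$ to $R$. Then $I^j/I^{j+1}$ is the free $R$-module on the monomials of length $j$ in the elements $1\otimes v_i-v_i\otimes1$. Ordering these monomials lexicographically gives a finite filtration by subcomplexes, whose quotients are copies of $R$ generated in degrees $a$ with $2\leq a\leq jt$. If $N\geq n+jt$, then $n-N<1-a<0$, so $\HF^{1-a}=0$ by \eqref{gap}. Hence
\begin{equation}\label{jet}
H^1\big(I^j/I^{j+1}\otimes\End(E),\ \partial+[\alpha,\cdot\,]\big)=0\qquad\text{if }N\geq n+jt.
\end{equation}

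Let $\alpha_1,\alpha_2$ be the images of $\alpha$ under the two inclusions $R\to R\otimes R$. They agree modulo $I$. Suppose that after a gauge transformation of $\alpha_2$ they agree modulo $I^j$. Their difference is then a cocycle in the complex \eqref{jet}. If it is the coboundary of $\gamma$, conjugation by $1+\gamma$ makes them agree modulo $I^{j+1}$.

For $N\geq n+t\lfloor n/2\rfloor$ we can continue until they agree modulo $I^{\lfloor n/2\rfloor+1}$. Apply the augmentation to the first factor of $R\otimes R$. It sends $\alpha_1$ to $0$, $\alpha_2$ to $\alpha$, and this power of $I$ into $R^{>n}$. So after a gauge transformation $\alpha$ lies in $R^{>n}\otimes\End(E)$. Its component of lowest degree in $R$ is $\partial$-closed, hence exact because $H^{>n}(M)=0$, and a further gauge transformation removes it. Iterating, we gauge $\alpha$ to zero; the process converges since $R$ is complete. This proves the first bound.

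A homogeneous space or biquotient has a pure Sullivan model \cite{FOT}: the differential vanishes on the even generators and maps the odd ones to polynomials in the even ones. Cancelling pairs of generators preserves this property, so we may take $R$ pure. Give $v_i$ the weight $|v_i|$ if its degree is even and $|v_i|+1$ if it is odd. Multiplication by the weight is a derivation $\varepsilon$ of $R$ commuting with $\partial$.

Suppose that $N\geq n+t$. By \eqref{jet} for $j=1$, the difference $\alpha_2-\alpha_1$ is a coboundary in $I/I^2\otimes\End(E)$. We apply the $R$-linear chain map $I/I^2\to R^{>0}$ induced by $y\otimes y'\mapsto y\,\varepsilon(y')$ and obtain
\[
\varepsilon(\alpha)=\partial h+[\alpha,h]\qquad\text{with }h\in R^{>0}\otimes\End(E)\text{ of degree zero.}
\]
In other words, $\varepsilon+h$ commutes with $\partial+\alpha$. All weights are positive and $k=\Q$, so the equation $\varepsilon(\gamma)+h(1+\gamma)=0$ can be solved weight by weight in $R^{>0}\otimes\End(E)$. It says that $(1+\gamma)^{-1}(\varepsilon+h)(1+\gamma)=\varepsilon$. After this gauge transformation $\partial+\alpha$ commutes with $\varepsilon$. Thus $\varepsilon(\alpha)=0$, which means $\alpha=0$. The second bound follows.
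\end{proof}

\begin{Rmk}
The statements about $N$ extend to manifolds $M$ with finite fundamental group whose universal covering satisfies the hypotheses. Indeed, a component of the preimage of $L$ is monotone with the same minimal Maslov number.

The argument does not determine the smooth structure or the Hamiltonian isotopy class of $L$ in (a), and we do not claim that the bounds in (c) are sharp in general. Since $N$ is even there, the second bound gives $N\leq2n-2$ whenever $t\leq n$, for instance for all simply connected compact Lie groups. For rationally hyperbolic manifolds the minimal model has generators of arbitrarily large degree, and the proof of \eqref{jet} fails. We do not know whether $N\leq 2n-2$ holds in every cotangent bundle.
\end{Rmk}

\end{document}
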